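# Anchored Phase Retrieval from Coded Diffraction Patterns with an Optimal Number of Masks

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the recovery theorem of Bahmani and Romberg for the anchored convex relaxation of phase retrieval (PhaseMax) from independent measurements to coded diffraction patterns. One draw of $O(\log N)$ random masks suffices to recover *all* signals in $\mathbb C^N$, with an error proportional to the average of the non-negative noise. No estimator achieves this with $o(\log N)$ masks. For a fixed signal whose largest intensity is $\mu$ times its average intensity, $O(\log(e\mu))$ phase masks suffice, provided that $\mu/N$ is small. In particular, flat signals are recovered from a *constant* number of patterns, that is, from $O(N)$ measurements. In both cases a valid anchor can be computed from the same data.

## 1 Introduction

Consider recovering $x\in\mathbb C^N$, up to a global phase, from

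$$b_i=|a_i^*x|^2+\xi_i,\qquad \xi_i\ge0,\qquad 1\le i\le M. \tag{1}$$

Suppose that an *anchor* $a_0\neq0$ satisfies

$$|a_0^*x|\ge\delta\|a_0\|\|x\| \tag{2}$$

for some $\delta\in(0,1)$. Bahmani and Romberg [1] proposed to estimate $x$ by a solution $\hat x$ of

$$\max_y\ \operatorname{Re}(a_0^*y)\quad\text{subject to}\quad |a_i^*y|^2\le b_i,\quad 1\le i\le M. \tag{3}$$

For a fixed signal and i.i.d. vectors $a_i$ obeying a small-ball condition, they proved that $M\gtrsim N$ measurements give an error $O(\|\xi\|_\infty/\|x\|)$. They also recovered an image numerically from 20 diffraction patterns with random sign masks, and left the analysis of such measurements open. This paper supplies that analysis.

Let $F$ be the one- or two-dimensional discrete Fourier matrix, with $|F_{kj}|=1$ and $F^*F=NI$. With $L$ masks there are $M=LN$ measurements, indexed by $i=(\ell,k)$:

$$a_i^*y=(Ay)_i=\sum_jF_{kj}d_{\ell j}y_j .$$

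The $d_{\ell j}$ are i.i.d. copies of a symmetric sub-Gaussian variable $d$ with $\mathbb E|d|^2=1$. Two classes of masks are of particular interest.

- *Admissible masks* have $\mathbb Ed^2=0$ and $\mathbb E|d|^4=2$. They include complex Gaussian masks and the octanary masks of [6].
- *Phase masks* have $|d|=1$. They include random signs.

For $u\in\mathbb C^M$ write $\operatorname{Av}u=M^{-1}\sum_iu_i$ and $\|u\|_{L^p}=(\operatorname{Av}|u|^p)^{1/p}$. Put

$$\operatorname{dist}(y,x)=\min_{|\omega|=1}\|y-\omega x\|,\qquad \mu=N\|x\|_\infty^2/\|x\|^2\in[1,N].$$

Theorem 1 in Section 2 shows that, under a condition implied by the small-ball condition of [1],

$$L\gtrsim\log N\quad\Longrightarrow\quad \operatorname{dist}(\hat x,x)\lesssim\|\xi\|_{L^1}/\|x\|$$

with high probability, simultaneously for all signals, anchors and noise vectors. Proposition 2 gives a matching lower bound.

Theorem 2 treats phase masks and a fixed signal with $\mu\le cN$. For every $\delta$ it shows that

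$$L\gtrsim\log(e\mu)\quad\Longrightarrow\quad \operatorname{dist}(\hat x,x)\lesssim\|\xi\|_{L^2}/\|x\|$$

with high probability. For bounded $\mu$, this is the sample complexity $M\asymp N$ of [1], now without independence between the measurements.

### 1.1 Choosing the anchor vector

**Non-negative signals.** If $x\ge0$, then $\|x\|^2\le\|x\|_1\|x\|_\infty$, so the all-ones vector satisfies (2) with $\delta=\mu^{-1/2}$. Theorem 2 therefore recovers non-negative images with bounded $\mu$ from $O(1)$ sign masks.

**General signals.** We use a truncated spectral method, in the spirit of [15]. Let

$$Y=\frac1M\sum_i\min\Big(\frac{b_i}{\operatorname{Av}b},\rho\Big)a_ia_i^* .$$

**Lemma 1.** *For suitable constants $\rho,C,c>0$, the following hold for all noise vectors with $0\le\xi_i\le c\|x\|^2$.*

1. *Fix $\delta<1$, and let the masks be admissible with $L\ge C\log(eN)$. With probability at least $1-Ce^{-cL}$, for all $x\ne0$, a principal eigenvector of $Y$ satisfies (2). The constants depend on $\delta$ and the law of $d$.*
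2. *Fix $x$ with $\mu\le cN$, and take $L\ge C\log(e\mu)$ phase masks. With probability at least $1-C/N$, a principal eigenvector of $Y$ satisfies (2) with $\delta=1/4$.*

The proof is in Section 2.4. Both theorems allow the anchor to depend on the data. Thus one eigenvector computation followed by (3) gives exact recovery in the noiseless case.

### 1.2 Related work

Program (3) was found independently by Goldstein and Studer [2], who named it PhaseMax. Hand and Voroninski [3] gave an elementary analysis, and sharp phase transitions were obtained in [4, 5]. These results concern independent measurement vectors. We know of no earlier guarantee for (3) with coded diffraction patterns.

For the semidefinite program PhaseLift, Candès, Li and Soltanolkotabi [6] proved that $O(\log^4N)$ random masks recover a fixed signal. Gross, Krahmer and Kueng [7] reduced this to $O(\log^2N)$. The closest result to ours is that of Huang and Li [8], who reached $O(\log N)$. Their guarantee is also for a fixed signal, and they pose uniform recovery as an open direction. Cai, Jin, Wu and Xia [9] proved, again for a fixed signal, an error bound of order $\log^2N\,\|\xi\|_{L^2}$, which allows noise of either sign.

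Theorem 1 gives uniform recovery with $O(\log N)$ masks, without lifting. Theorem 2 goes below $\log N$. This is impossible for erasure masks, even when the signal is constant [8].

Specially designed masks are studied in [10], with $O(\log N)$ masks for all signals, and in [11], with a few masks for almost all signals. For measurement vectors with i.i.d. entries, a flatness condition appears in work of Krahmer and Stöger [12].

Our Proposition 1 is a uniform law of large numbers. Cherapanamjeri and Nelson [13] proved such a law for Hadamard transforms with Gaussian diagonals, using $O(\log^5N)$ blocks. We borrow their idea of grouping coordinates by size and conditioning on the larger ones. A second-order expansion and a summation by parts remove the extra logarithms. Theorem 2 also uses Maurey's empirical method, which Rudelson and Vershynin [14] applied to Fourier matrices.

### 1.3 Variations and extensions

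As in [1], signed noise bounded by a known $\sigma$ can be handled by adding $\sigma$ to every $b_i$. The error is then $O(\sigma/\|x\|)$.

Some flatness is necessary in Theorem 2: with phase masks, the two signals in the proof of Proposition 2 give identical data. The number of masks in Theorem 2 has optimal order when $\mu$ is bounded. We do not know whether $\log(e\mu)$ is needed when $1\ll\mu\ll N$. We also do not track the dependence of the constants on $\delta$.

## 2 Theoretical Analysis

By scaling, assume $\|x\|=1$. Rotating the phase of the anchor rotates the solutions of (3), so assume also that $a_0^*x>0$. Functions act entrywise on vectors in $\mathbb C^M$. The variables $\gamma,\gamma'$ are independent standard complex Gaussians. The random vector $a$ is $a_i$ for an independent uniform index $i$. The constants $C,c>0$ may change from line to line, but never depend on $N$, $L$ or the signal.

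### 2.1 Geometry of the feasible set

Let $\kappa=\sqrt{\delta^{-2}-1}$. Define the cone $\mathcal D_\delta(x)$ to be the set of vectors $\tau x+w$ such that $x^*w=0$ and $\tau\in\mathbb C$ lies within distance $\kappa\|w\|$ of $[0,\infty)$. The next lemma is a variant of [1, Lemma 2].

**Lemma 2.** *For any solution $\hat x$ of (3), the error $h=\hat x-x$ belongs to $\mathcal D_\delta(x)$ and satisfies*

$$2\operatorname{Re}\big(\overline{Ax}\,Ah\big)\le\xi\quad\text{entrywise}. \tag{4}$$

*Proof.* Expanding the constraints gives (4). The feasible set contains $x$ and is invariant under phase rotations, so $a_0^*\hat x$ is real and at least $a_0^*x$.

Normalize $a_0=\alpha x+a_\perp$ to unit length, with $a_\perp\perp x$. Then $\alpha\ge\delta$ and $\|a_\perp\|/\alpha\le\kappa$. Writing $h=\tau x+w$ with $w\perp x$, we have $\alpha\tau+a_\perp^*w=a_0^*h\in[0,\infty)$. Divide by $\alpha$. ∎

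### 2.2 Guarantees for all signals

The following uniform law is proved in Appendix B.

**Proposition 1.** *Let $\Psi:\mathbb C^2\to\mathbb R$ be continuous with $|\Psi(u,z)|\le C_0(1+|u|^2+|z|^2)$, and let $\varepsilon>0$. There are $C,c$, depending on $\Psi$, $\varepsilon$ and the law of $d$, such that if $L\ge C\log(eN)$, then with probability at least $1-Ce^{-cL}$,*

$$\sup_{\|x\|=\|h\|=1}\big|\operatorname{Av}\Psi(Ah,Ax)-\mathbb E\Psi(a^*h,a^*x)\big|\le\varepsilon .$$

**Theorem 1.** *Suppose that, for some $p_0>0$,*

$$\mathbb E\big(\operatorname{Re}(\overline{a^*x}\,a^*h)\big)_+\ge p_0\quad\text{for all unit }x\text{ and all unit }h\in\mathcal D_\delta(x). \tag{5}$$

*There are $C,c$, depending on $p_0$ and the law of $d$, such that if $L\ge C\log(eN)$, the following holds with probability at least $1-Ce^{-cL}$. For every $x\neq0$, every anchor obeying (2), and every $\xi\ge0$, all solutions of (3) satisfy*

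$$\operatorname{dist}(\hat x,x)\le\frac{\|\xi\|_{L^1}}{p_0\|x\|}.$$

*Proof.* Apply Proposition 1 with $\Psi(u,z)=(\operatorname{Re}\bar zu)_+$ and $\varepsilon=p_0/2$. By Lemma 2 and homogeneity,

$$p_0\|h\|\le2\operatorname{Av}\big(\operatorname{Re}\overline{Ax}\,Ah\big)_+\le\|\xi\|_{L^1}.\qquad∎$$

The cone $\mathcal D_\delta(x)$ lies in the set $\mathcal C'_\delta\cap\mathcal R_\delta$ of [1]. Hence the hypothesis of [1, Theorem 1], imposed for all unit $x$, gives (5) with $p_0=t\,p_{\min}(\delta,t)/2$. We can also check (5) directly.

**Lemma 3.** *For complex Gaussian masks, (5) holds for every $\delta\in(0,1)$. For admissible masks it holds for all $\delta\ge\delta_0$, where $\delta_0<1$ depends on the law of $d$. In both cases $p_0$ is independent of $N$.*

*Proof.* Write $h=\tau x+w$ and $X=\operatorname{Re}(\overline{a^*x}\,a^*h)$.

For Gaussian masks, $X$ has the law of $|\gamma|^2\operatorname{Re}\tau+\|w\|\operatorname{Re}(\bar\gamma\gamma')$. The allowed pairs $(\tau,\|w\|)$ form a compact set, on which $\mathbb EX_+$ is continuous. It is positive there, because either $w\ne0$ or $\tau=1$.

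For admissible masks, $X=a^*\Gamma a$ with $\Gamma=(hx^*+xh^*)/2$. The moment conditions give $\mathbb EX=\operatorname{Re}\tau\ge-\kappa$ and

$$\mathbb EX^2=(\operatorname{tr}\Gamma)^2+\|\Gamma\|_F^2\ge\tfrac12\|w\|^2+(\operatorname{Re}\tau)^2 .$$

If $\kappa\le1$, then $|\operatorname{Im}\tau|\le\|w\|$, so $\mathbb EX^2\ge1/4$. Sub-Gaussianity gives $\mathbb EX^4\le C$, and Hölder's inequality then gives $\mathbb E|X|\ge c_0>0$. Thus $\mathbb EX_+\ge(c_0-\kappa)/2$, which is at least $c_0/4$ for $\delta$ close to 1. ∎

The order $\log N$ cannot be improved, for any mask distribution.

**Proposition 2.** *Fix $\delta<1$. With probability at least $1-e^{-N/8}$ the following holds. If some estimator based on the masks, the data and the anchor has error at most $C_0\|\xi\|_{L^1}$ for all unit signals, all anchors obeying (2), and all $\xi\ge0$, then*

$$L\ge\frac{\log(N/2)}{\log(1+8C_0)}.$$

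*Proof.* Give $\mathbb R^L$ the norm $L^{-1}\|\cdot\|_1$. By the inequalities of Markov and Hoeffding, with the stated probability at least $N/2$ of the vectors $m_j=(|d_{\ell j}|^2)_\ell$ have norm at most 4.

Take $j\ne j'$, and let $\Delta$ be the distance between $m_j$ and $m_{j'}$. Choose $\theta\in(0,\pi/4)$ with $\cos\theta\ge\delta$, and put

$$x_\pm=\cos\theta\,\frac{e_j+e_{j'}}{\sqrt2}\pm\sin\theta\,\frac{e_j-e_{j'}}{\sqrt2}.$$

Both signals admit the anchor $e_j+e_{j'}$, and $\operatorname{dist}(x_+,x_-)=2\sin\theta$. Moreover,

$$\big(|Ax_+|^2-|Ax_-|^2\big)_{\ell k}=\sin2\theta\,\big(|d_{\ell j}|^2-|d_{\ell j'}|^2\big).$$

The vector $b=\max(|Ax_+|^2,|Ax_-|^2)$ is valid data for both signals, and the $L^1$ norms of the two noise vectors sum to $\Delta\sin2\theta$. Hence $2\sin\theta\le C_0\Delta\sin2\theta$, so $\Delta\ge1/C_0$.

A ball of radius 4 in $\mathbb R^L$ contains at most $(1+8C_0)^L$ points with this separation. ∎

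### 2.3 Guarantees for flat signals

With $o(\log N)$ masks, $Ah$ can be concentrated on a small fraction of the measurements. The next result says that, even then, $Ax$ looks like an independent Gaussian vector wherever the energy of $Ah$ lies. It is proved in Appendix C.

Let $\varphi:\mathbb C\to\mathbb R$ be smooth and constant outside a compact set. Put

$$\Phi(u,z)=|u|^2\varphi(z\bar u/|u|),\qquad\Phi(0,z)=0,\qquad\bar\varphi=\mathbb E\varphi(\gamma).$$

**Proposition 3.** *For each such $\varphi$ and each $\varepsilon>0$ there are $C,c$ with the following property. Fix a unit vector $x$ with $\mu\le cN$, and take $L\ge C\log(e\mu)$ phase masks. With probability at least $1-C/N$,*

$$|\operatorname{Av}\varphi(Ax)-\bar\varphi|\le\varepsilon\qquad\text{and}\qquad\sup_{\|h\|=1,\ h\perp x}|\operatorname{Av}\Phi(Ah,Ax)-\bar\varphi|\le\varepsilon .$$

**Theorem 2.** *For every $\delta\in(0,1)$ there are $C,c$, depending only on $\delta$, with the following property. Fix $x\neq0$ with $\mu\le cN$, and take $L\ge C\log(e\mu)$ phase masks. With probability at least $1-C/N$, for every anchor obeying (2) and every $\xi\ge0$, all solutions of (3) satisfy*

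$$\operatorname{dist}(\hat x,x)\le C\|\xi\|_{L^2}/\|x\|.$$

*Proof.* Let $r=1/(300(1+\kappa))$. Choose smooth functions $\varphi,\varphi_1:\mathbb C\to[0,1]$ such that

- $\varphi=1$ on $\{|\zeta-r|\le r/4\}$, and $\varphi=0$ outside $\{|\zeta-r|\le r/2\}$;
- $\varphi_1=1$ on $\{|\zeta|\le3r/2\}$, and $\varphi_1=0$ outside $\{|\zeta|\le2r\}$.

Then $\bar\varphi\ge r^2/80$ and $\bar\varphi_1\le4r^2$. Apply Proposition 3 to both functions with $\varepsilon=r^2/160$.

Write the error as $h=\tau x+w$ with $w\perp x$, and set $u=Aw$, $z=Ax$. If $\Phi(u_i,z_i)>0$, then $\operatorname{Re}\bar z_iu_i\ge r|u_i|/2$ and $|z_i|\le3r/2$. Since $\operatorname{Re}\tau\ge-\kappa\|w\|$, inequality (4) gives

$$|u_i|\le\xi_i/r+5\kappa r\|w\|$$

at these indices. Consequently,

$$\frac{r^2}{160}\|w\|^2\le\operatorname{Av}\Phi(u,z)\le\frac2{r^2}\|\xi\|_{L^2}^2+50\kappa^2r^2\|w\|^2\operatorname{Av}\varphi_1(z).$$

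The last term is at most $250\kappa^2r^4\|w\|^2\le r^2\|w\|^2/320$. Hence $\|w\|\le C\|\xi\|_{L^2}$.

For phase masks, $A$ is an isometry into $L^2$. Averaging (4) therefore gives $2\operatorname{Re}\tau\le\|\xi\|_{L^1}$. Since $h\in\mathcal D_\delta(x)$, we conclude that $|\tau|\le C\|\xi\|_{L^2}$. ∎

### 2.4 Proof of Lemma 1

Let $Y_0=M^{-1}\sum_i\min(|a_i^*x|^2,\rho)a_ia_i^*$. The operator $A$ is an isometry for phase masks. In part 1 it is arbitrarily close to one, by Proposition 1 with $\Psi=|u|^2$. In either case

$$\|Y-Y_0\|\lesssim\rho\,|\operatorname{Av}b-1|+\|\xi\|_\infty ,$$

which can be made arbitrarily small once $\rho$ is fixed.

For part 1, every unit $h$ satisfies

$$\mathbb E\min(|a^*x|^2,\rho)\,|a^*h|^2=1+|x^*h|^2+O(1/\rho).$$

Take $\rho$ large, and apply Proposition 1 to $\Psi(u,z)=\min(|z|^2,\rho)|u|^2$. This gives $\|Y-I-xx^*\|\le(1-\delta^2)/2$. A unit principal eigenvector $v$ then satisfies $|x^*v|^2\ge\delta^2$.

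For part 2, take $\rho$ large. Apply Proposition 3 to a smooth majorant of $\min(|\zeta|^2,\rho)$ and to a smooth minorant of $|\zeta|^2\min(|\zeta|^2,\rho)$. Since $\mathbb E|\gamma|^2=1$ and $\mathbb E|\gamma|^4=2$, we can arrange that $w^*Yw\le1.02$ for all unit $w\perp x$, and that $x^*Yx\ge1.96$. As $Y\succeq0$, a unit principal eigenvector $v$ satisfies

$$\sqrt{x^*Yx}\le\sqrt{v^*Yv}\le|x^*v|\sqrt{x^*Yx}+\sqrt{1.02}.$$

Thus $|x^*v|\ge1-\sqrt{1.02/1.96}>1/4$. ∎

## Appendix A. Tools from probability

For an array $v\in\mathbb C^{L\times N}$, define

$$(\mathcal Fv)_{\ell k}=\sum_jF_{kj}v_{\ell j},\qquad[v]_j=\Big(\frac1L\sum_\ell|v_{\ell j}|^2\Big)^{1/2},\qquad\zeta_j(v)=\frac1L\sum_\ell\bar v_{\ell j}d_{\ell j}.$$

The map $\mathcal F$ is invertible. Parseval's identity gives

$$\|\mathcal Fv\|_{L^2}=\|[v]\|_2,\qquad\operatorname{Av}\operatorname{Re}\big(\overline{\mathcal Fv}\,Ay\big)=\operatorname{Re}\sum_jy_j\zeta_j(v). \tag{6}$$

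For deterministic $v$ we have $\mathbb E|\zeta_j(v)|^2=[v]_j^2/L$.

**Lemma 4** ([16, Theorem 6.7], applied to $\pm Z$). *Let $Z$ be a function of independent variables. At each input, let $c_m$ be the largest change in $Z$ obtainable by altering only the $m$-th variable. If $\sum_mc_m^2\le\sigma^2$ at every input, then $\mathbb P(|Z-\mathbb EZ|>t)\le2e^{-t^2/(2\sigma^2)}$.*

**Lemma 5.** *Suppose $|d|\le D$, and fix $y\in\mathbb C^N$. Let $f_i:\mathbb C\to\mathbb R$ be deterministic smooth functions whose second and third real derivatives are bounded by $\beta_i$. Suppose that $\|\nabla f(Ay)\|_{L^2}\le G$ for all values of the masks. Then $Z=\operatorname{Av}f(Ay)$ satisfies*

$$\mathbb P(|Z-\mathbb EZ|>t)\le2\exp\Big(-\frac{cLt^2}{\|y\|_\infty^2(G+\|y\|\|\beta\|_{L^2})^2}\Big),$$

$$\big|\mathbb EZ-\operatorname{Av}\mathbb Ef(\|y\|\gamma)\big|\le C\|\beta\|_{L^2}\|y\|_\infty\|y\|(1+\|y\|),$$

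*where $C,c$ depend only on $D$.*

*Proof.* Regard gradients as complex numbers, and write $\nabla f(Ay)=\mathcal Fv$. By Taylor's formula, altering $d_{\ell j}$ changes $Z$ by at most

$$\frac CL\Big(|y_j||v_{\ell j}|+|y_j|^2\,\frac1N\sum_k\beta_{\ell k}\Big).$$

The squares of these quantities sum to at most $CL^{-1}\|y\|_\infty^2(G^2+\|y\|^2\|\beta\|_{L^2}^2)$. Lemma 4 gives the first claim.

For the second, replace the summands of $(Ay)_i$ one at a time by Gaussians with the same real covariance. This is Lindeberg's method, and its total error is at most $C\beta_i\sum_j|y_j|^3$. The resulting Gaussian has variance $\|y\|^2$ and pseudo-variance $s_k=\mathbb Ed^2\sum_jF_{kj}^2y_j^2$. Interpolating between its covariance and that of $\|y\|\gamma$ costs at most $C\beta_i|s_k|$.

The map $j\mapsto2j$ is at most four-to-one, so Parseval's identity gives $\|s\|_{L^2}\le2\|y\|_\infty\|y\|$. Average over $i$ and use Cauchy–Schwarz. ∎

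**Lemma 6.** *Let $\Psi(u,u')$ be continuous on a product of two Euclidean spaces, with $|\Psi|\le C_0(1+|u'|)(1+|u|+|u'|)$. The variable $u$ may be absent. Given $\varepsilon,C_1>0$, there are $R\geq 1$ and $\varepsilon'>0$ such that $|\int\Psi\,d(\nu-\nu')|\le\varepsilon$ whenever the probability measures $\nu,\nu'$ satisfy:*

1. *$\int|u|^2\,d\nu$, $\int|u|^2\,d\nu'$ and $\int|u'|^4\,d\nu'$ are at most $C_1$;*
2. *$|\int|u'|^2\,d(\nu-\nu')|\le\varepsilon'$;*
3. *their characteristic functions differ by at most $\varepsilon'$ on the ball of radius $R$.*

*Proof.* Otherwise, take counterexamples $\nu_m,\nu_m'$ with $R=m$ and $\varepsilon'=1/m$. Both sequences are tight. Along a subsequence they converge weakly, and by condition 3 they have the same limit.

By condition 1, $\int|u'|^2\,d\nu_m'$ converges to the corresponding moment of the limit. By condition 2, so does $\int|u'|^2\,d\nu_m$. Hence $|u'|^2$ is uniformly integrable along both sequences. By Cauchy–Schwarz and condition 1, so is $\Psi$. The two integrals of $\Psi$ therefore have the same limit, a contradiction. ∎

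## Appendix B. Auxiliary lemma for small coordinates

Write $\chi(u)=\exp(\imath\operatorname{Re}u)$, so that $\mathbb E\chi(\sigma\gamma)=e^{-\sigma^2/4}$. Let $y_S$ denote $y$ with its entries outside $S$ set to zero.

**Lemma 7.** *Suppose $|d|\le D$. Given $R\ge1$ and $\varepsilon>0$, there are $n_*,C,c$ with the following property. If $n_*\le n\le N$ and $L\ge C\log(eN/n)$, then with probability at least $1-Ce^{-cnL}$,*

$$\big|\operatorname{Av}\chi(Ay)-e^{-\|y_{S^c}\|^2/4}\operatorname{Av}\chi(Ay_S)\big|\le\varepsilon$$

*for all $y$ and $S$ with $\|y\|\le R$, $|S|=n$ and $\|y_{S^c}\|_\infty\le R/\sqrt n$.*

*Proof.* Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $R$ and $D$. Let $\theta>0$ be small, and put $\lambda=\log(eN/n)$.

**Discretization.** Round the real and imaginary parts of $y$ toward zero, to multiples of $\theta/\sqrt N$. This preserves the hypotheses. Since $\|Ay\|_{L^2}\le D\|y\|$, it changes the quantity to be bounded by $O(\theta)$. By a volume estimate, at most $\exp(C_\theta m\log(eN/m))$ rounded vectors have $m$ or fewer nonzero entries.

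Set $S_0=S$ and $n_0=n$. Order $S^c$ by decreasing $|y_j|$, breaking ties by index. Divide it into consecutive blocks $S_1,\dots,S_J$ of sizes $n_s=2^{s-1}n$, where the last block may be shorter. Then $J\lesssim\lambda$.

Put $y_s=y_{S_s}$, $\beta_0=R$, and $\beta_s=\sqrt{n_s}\|y_s\|_\infty$ for $s\ge1$. We have $\beta_1\le R$ and $\beta_s^2\le2\|y_{s-1}\|^2$ for $s\ge2$. Hence

$$\sum_s\beta_s^2\le4R^2,\qquad\|y_s\|\le\beta_s,\qquad\|y_{>s}\|_\infty\le\beta_s/\sqrt{n_s}. \tag{7}$$

Call $(S_0,y_0,\dots,S_s,y_s)$ a *history*. It involves at most $2n_s$ coordinates, so there are at most $\exp(C_\theta n_s\lambda)$ histories ending at $s$.

**Expansion.** Define

$$W_s=\chi(Ay_{\le s})\,e^{(\|y_1\|^2+\dots+\|y_s\|^2)/4},\qquad Q_s=\chi(Ay_s)e^{\|y_s\|^2/4}-1-\imath\operatorname{Re}Ay_s .$$

Let $\Delta_0=W_0$ and $\Delta_s=W_s-W_{s-1}$. Then $|W_s|\lesssim1$ and $\|\Delta_s\|_{L^2}\lesssim\beta_s$. For $s\geq 1$ we have $\Delta_s=W_{s-1}(Q_s+\imath\operatorname{Re}Ay_s)$. Summation by parts gives

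$$W_J-W_0=\sum_{s=1}^JW_{s-1}Q_s+\imath\sum_{s=0}^{J-1}\Delta_s\operatorname{Re}Ay_{>s}. \tag{8}$$

Fix a history ending at $s$. We may assume $\beta_s>0$, since otherwise both terms with index $s$ vanish.

**First sum.** Condition on the mask entries in the columns $S_0,\dots,S_{s-1}$. Apply Lemma 5 to the real and imaginary parts of $W_{s-1}Q_s$, viewed as functions of $Ay_s$. Their second and third derivatives are $O(1)$. Their gradients are $O(|Ay_s|+\|y_s\|^2)$, so $G\lesssim\beta_s$. Their means vanish when $Ay_s$ is replaced by $\|y_s\|\gamma$. Therefore

$$|\operatorname{Av}W_{s-1}Q_s|\lesssim(\theta+n^{-1/2})\beta_s^2,$$

except with probability $4e^{-c\theta^2Ln_s}$.

**Second sum.** Condition on the columns $S_0,\dots,S_s$. Write the real or imaginary part of $\Delta_s$ as $\mathcal Fv$. Let $Z$ be the supremum of $\operatorname{Re}\sum_jy_j'\zeta_j(v)$ over all $y'$ supported outside these columns with $\|y'\|\le R$ and $\|y'\|_\infty\le\beta_s/\sqrt{n_s}$.

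Cauchy–Schwarz gives $\mathbb EZ\le R\|[v]\|_2/\sqrt L\lesssim\beta_s/\sqrt L$. Altering $d_{\ell j}$ changes $Z$ by at most $2D\beta_s|v_{\ell j}|/(L\sqrt{n_s})$, so Lemma 4 applies with $\sigma^2\lesssim\beta_s^4/(Ln_s)$. By (6) and (7), simultaneously for every continuation of the history,

$$|\operatorname{Av}(\Delta_s\operatorname{Re}Ay_{>s})|\lesssim\beta_s/\sqrt L+\theta\beta_s^2,$$

except with probability $4e^{-c\theta^2Ln_s}$.

**Conclusion.** If $L\ge C\lambda$ with $C$ large, a union bound over all histories has total failure probability at most $Ce^{-cnL}$. By (7), (8) and Cauchy–Schwarz,

$$|\operatorname{Av}(W_J-W_0)|\lesssim\theta+n^{-1/2}+\sqrt{\lambda/L}.$$

Multiply by $e^{-\|y_{S^c}\|^2/4}$, and choose $\theta$, then $n_*$, then $C$. ∎

**Proof of Proposition 1.** We use Lemma 6, with $u'$ the whole pair, $\nu$ the empirical law of $(Ah,Ax)$, and $\nu'$ the law of $(a^*h,a^*x)$.

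Condition 1 follows from sub-Gaussianity. For condition 2, note that

$$\|Ay\|_{L^2}^2=\sum_j|y_j|^2\,\frac1L\sum_\ell|d_{\ell j}|^2 .$$

Bernstein's inequality and a union bound over $j$ make all the inner averages as close to 1 as required, except with probability $Ce^{-cL}$.

For condition 3, take $y=t_1h+t_2x$. It suffices to show, for any given $R$ and $\varepsilon'$, that

$$\sup_{\|y\|\le R}|\operatorname{Av}\chi(Ay)-\mathbb E\operatorname{Av}\chi(Ay)|\le\varepsilon'. \tag{9}$$

The same Bernstein argument shows that the part of $A$ formed from the entries $d\,1_{\{|d|>D\}}$ has arbitrarily small norm when $D$ is a large constant. Its contribution to the expectation is also small. The truncated variable is symmetric, so after rescaling we may assume $|d|\le D$.

Fix a large constant $n\ge n_*$. First consider vectors with at most $n$ nonzero entries. After rounding as above, there are at most $(eN)^C$ of them. For each, $\operatorname{Av}\chi(Ay)$ is an average of $L$ independent bounded variables. Hoeffding's inequality proves (9) for these vectors, with accuracy $\varepsilon'/3$. This finishes the proof if $N\le n$.

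For general $y$, let $S$ index its $n$ largest entries. Lemma 7 replaces $\operatorname{Av}\chi(Ay)$ by $e^{-\|y_{S^c}\|^2/4}\operatorname{Av}\chi(Ay_S)$, with error $\varepsilon'/3$. Lemma 5, applied conditionally on the columns in $S$, makes the same replacement for the expectations, with error $O(n^{-1/2})\le\varepsilon'/3$. This proves (9). ∎

## Appendix C. Auxiliary lemmas for large coordinates

Throughout this appendix $|d|=1$. The first lemma removes the peaks of $Ay$. The remainder has three norm bounds, which will make the remainders from different scales almost orthogonal.

**Lemma 8.** *There are absolute constants $C,c$ such that for each $\eta\in(0,1)$ the following holds with some $K_0=K_0(\eta)$. Suppose that $K=N/n\ge K_0$ and $L\ge\eta^{-4}$. With probability at least $1-2e^{-cN^{2/5}}$, every $y$ with at most $n$ nonzero entries and $\|y\|_\infty\le n^{-1/2}$ admits a decomposition $Ay=p+\mathcal Fg$ with*

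$$\|p\|_{L^\infty}\le CK^{1/3},\qquad\|[g]\|_\infty\le Cn^{-1/2},\qquad\|[g]\|_1\le C\sqrt n,\qquad\|[g]\|_2\le C\eta .$$

*Proof.* Put $H=K^{1/3}$. If $n\le H^2$, take $g=0$, since $\|Ay\|_{L^\infty}\le\sqrt n$. So assume $n>K^{2/3}$. Then $n>N^{2/5}$, and $\eta^2n\ge1$ when $K_0$ is large.

**Duality.** For $V\in\mathbb R_+^N$, let $\|V\|_\sharp$ be the supremum of $\sum_jB_jV_j$ over all $B\ge0$ with

$$\|B\|_\infty\le n^{-1/2},\qquad\|B\|_1\le\sqrt n,\qquad\|B\|_2\le\eta .$$

The vectors $p+\mathcal Fg$ in the statement form a compact convex set. By separation and (6), it suffices to prove that

$$\sum_j|y_j||\zeta_j(v)|\lesssim1\quad\text{whenever}\quad H\|\mathcal Fv\|_{L^1}\le1\ \text{ and }\ \|[v]\|_\sharp\le1. \tag{10}$$

**Approximation.** Consider the $4M$ arrays that have one row equal to $\omega(2L/H)(\bar F_{kj})_j$, for some $k$ and some $\omega\in\{\pm1,\pm\imath\}$, and all other rows zero. By Fourier inversion, each $v$ in (10) is a convex combination of these arrays.

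Let $\tilde v$ be the average of $m=\lceil LnK^{-1/6}\rceil$ independent samples from this combination. Each sample has all column norms $[\,\cdot\,]_j$ equal to $2\sqrt L/H$. The fourth-moment bound for independent sums in a Hilbert space gives

$$\mathbb E\|[v-\tilde v]\|_4^4\lesssim\frac{NL^2}{H^4m^2}\le\frac1n .$$

Choose a realization with $\|[v-\tilde v]\|_4\lesssim n^{-1/4}$. All possible realizations belong to a deterministic set $\mathcal V$ with

$$\log|\mathcal V|\le\log\binom{4M+m}{m}\lesssim LnK^{-1/6}\log K .$$

The vector $y$ and every allowed $B$ have $\ell_{4/3}$ norm at most $n^{1/4}$. Also $|\zeta_j(v-\tilde v)|\le[v-\tilde v]_j$. By Hölder's inequality, it is therefore enough to prove the bound in (10) for those $\tilde v\in\mathcal V$ with $\|[\tilde v]\|_\sharp\lesssim1$.

**Union bound.** Fix such a $\tilde v$, and put $V=[\tilde v]$. Testing against $B=n^{-1/2}1_I$ and $B=\eta^2n^{-1/2}1_I$ gives

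$$\sum_{j\in I}V_j\lesssim\sqrt n\quad(|I|\le\eta^2n),\qquad\sum_{j\in I}V_j\lesssim\eta^{-2}\sqrt n\quad(|I|\le\eta^{-2}n).$$

Rank the entries of $V$ in decreasing order. Ranks up to $\eta^2n$ contribute $O(1)$ to (10), because $\|y\|_\infty\le n^{-1/2}$. At ranks beyond $\eta^{-2}n$ we have $V_j\lesssim n^{-1/2}$. These also contribute $O(1)$, because $\|y\|_1\le\sqrt n$.

On the remaining set $I$ we have $V_j\lesssim\eta^{-2}n^{-1/2}$, and hence $\sum_IV_j^2\lesssim\eta^{-4}$. Its contribution is at most

$$Z=n^{-1/2}\sum_{j\in I}|\zeta_j(\tilde v)|,\qquad\text{where}\quad\mathbb EZ\lesssim\eta^{-2}L^{-1/2}\le1 .$$

Lemma 4 gives $\mathbb P(Z>\mathbb EZ+1)\le2e^{-c\eta^4Ln}$. For large $K_0$, the exponent $c\eta^4Ln$ is at least $2\log|\mathcal V|$. A union bound completes the proof. ∎

Now fix $x$ and $\varphi$ as in Proposition 3. Let $\partial$ be any real derivative in $z$ of order $0,1,2$ or $3$. The function $\partial\Phi$ is homogeneous of degree two in $u$. On $|u|=1$ its gradient in $u$ is bounded uniformly in $z$, since $\varphi$ is constant outside a compact set. Therefore

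$$|\partial\Phi(u,z)-\partial\Phi(u',z)|\lesssim|u-u'|(|u|+|u'|). \tag{11}$$

Rotation invariance gives $\mathbb E\Phi(u,\gamma)=\bar\varphi|u|^2$. For a sufficiently large absolute constant $C_1$, define the deterministic set

$$\mathcal G_n=\{\mathcal Fv:\ \|[v]\|_1\le C_1\sqrt n,\ \|[v]\|_2\le C_1\}.$$

**Lemma 9.** *There are $C,c$, depending on $\varphi$, with the following property. Let $n\le N$, $H\ge1$, $0<r\le1/2$ and $t>0$ satisfy*

$$t^2\ge C\|x\|_\infty^2H^2nr^{-2}\big(\log(1/r)+L^{-1}\log(eN/n)\big).$$

*With probability at least $1-2\exp(-cLt^2/(H^2\|x\|_\infty^2))$, all $p,q\in\mathcal G_n$ with $\|p\|_{L^\infty}\le H$ satisfy*

$$\Big|\operatorname{Av}\big(\Phi(q+p,Ax)-\Phi(q,Ax)\big)-\bar\varphi\operatorname{Av}\big(|q+p|^2-|q|^2\big)\Big|\le C(r+t+H\|x\|_\infty).$$

*Proof.* Keeping only the $\min(N,\lceil n/r^2\rceil)$ largest columns of $v$ changes $\mathcal Fv$ by at most $C_1r$ in $L^2$. Choose these columns, and then take a volumetric net. This shows that the allowed pairs $(p,q)$ have an $O(r)$-net in $L^2$, consisting of allowed pairs, whose cardinality has logarithm at most

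$$Cnr^{-2}\big(L\log(1/r)+\log(eN/n)\big).$$

By (11), passing to the net changes the quantity to be bounded by $O(r)$.

For a pair in the net, put $f_i(z)=\Phi(q_i+p_i,z)-\Phi(q_i,z)$. By (11), its first three derivatives are $O(H(|p_i|+|q_i|))$. These bounds have $L^2$ norm $O(H)$. Apply Lemma 5 with $y=x$, and take a union bound. ∎

**Proof of Proposition 3.** We may assume that $N$ is large. Since $\log(e\mu)/\mu$ is decreasing, $LN/\mu\ge C\log(eN)$. The claim about $\operatorname{Av}\varphi(Ax)$ now follows from Lemma 5, because $\|x\|_\infty^2=\mu/N\le c$.

For a unit vector $h\perp x$, let $S$ index its $n$ largest entries. We will choose $n$, independently of $h$, so that

$$n\ge n_*,\qquad\log(eN/n)\lesssim\log(e\mu),\qquad\theta^2:=n\mu/N\ \text{ is sufficiently small}. \tag{12}$$

Here $n_*$ and the required smallness depend only on $\varphi$ and $\varepsilon$, and are fixed in Step 1.

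**Step 1: the coordinates outside $S$.** Put $\sigma=\|h_{S^c}\|$, and let $\nu$ be the empirical law of $(Ah_S,Ax,Ah_{S^c})$. Let $\nu'$ be the law of $(U,\gamma,\sigma\gamma')$, where $U$ is independent of $\gamma,\gamma'$ and has the empirical law of $Ah_S$.

We apply Lemma 6 to $\Phi(u+u',z)-\Phi(u,z)$, with $(u,z)$ as the first variable. The growth condition follows from (11). Conditions 1 and 2 hold because $A$ is an isometry.

For condition 3, apply Lemma 7, with radius $2R$, to $y=t_1h_S+t_2x+t_3h_{S^c}$. Its hypothesis holds because $\|h_{S^c}\|_\infty$ and $\|x\|_\infty$ are at most $n^{-1/2}$. Also,

$$\|x_S\|\le\theta,\qquad|h_{S^c}^*x_{S^c}|=|h_S^*x_S|\le\theta .$$

Hence, up to the error in Lemma 7 and an error $O_R(\theta)$, the quantity $\operatorname{Av}\chi(Ay)$ equals

$$e^{-(|t_2|^2+\sigma^2|t_3|^2)/4}\operatorname{Av}\chi(t_1Ah_S).$$

This is the characteristic function of $\nu'$. The integral of our test function under $\nu'$ is $\bar\varphi\sigma^2$. Thus, under (12) and except with probability $Ce^{-cnL}$, all unit $h\perp x$ satisfy

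$$\big|\operatorname{Av}\Phi(Ah,Ax)-\operatorname{Av}\Phi(Ah_S,Ax)-\bar\varphi\sigma^2\big|\le\varepsilon/2 .$$

It remains to choose $n$ and to prove

$$\big|\operatorname{Av}\Phi(Ah_S,Ax)-\bar\varphi\|h_S\|^2\big|\le\varepsilon/2. \tag{13}$$

**Step 2: the case $\mu>N^{1/20}$.** Here $L$ exceeds a large multiple of $\log(eN)$. Take $n=n_*$, so that (12) holds when $c$ is small. Apply Lemma 9 with $p=Ah_S$, $q=0$, $H=\sqrt n$, and $r=t$ a small multiple of $\varepsilon$. For small $c$ its hypothesis holds and it gives (13). The failure probabilities here and in Step 1 are $O(1/N)$.

**Step 3: the case $\mu\le N^{1/20}$.** Let $\eta$ be a small constant, and let $K_1=C_2\mu^{12}$ with $C_2\geq K_0(\eta)$ large. Choose $J$ maximal with $2^J\le N/K_1$, and put $n=2^{J+1}-1$. Then $n\asymp N/K_1\gtrsim N^{2/5}$, and (12) holds.

For $0\le s\le J$, let $h_s$ consist of the entries of $h$ whose ranks lie in $[2^s,2^{s+1})$. Put $\beta_s=2^{s/2}\|h_s\|_\infty$. As in (7), $\sum_s\beta_s^2\le3$.

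Apply Lemma 8 to each nonzero $h_s/\beta_s$, and rescale. This gives

$$Ah_s=p_s+\mathcal Fg_s,\qquad\|p_s\|_{L^\infty}\lesssim(N/2^s)^{1/3}.$$

Combining the $\ell_2$ bounds of that lemma with its $\ell_1$ and $\ell_\infty$ bounds yields

$$\sum_j[g_s]_j[g_{s'}]_j\lesssim\beta_s\beta_{s'}\min\big(\eta^2,2^{-|s-s'|/2}\big)\le\beta_s\beta_{s'}\,\eta\,2^{-|s-s'|/4}.$$

Summing over $s$ and $s'$ shows that every partial sum of the $\mathcal Fg_s$ has $L^2$ norm $O(\sqrt\eta)$.

Set $q_s=\sum_{s'<s}p_{s'}$. The last estimate and the $\ell_1$ bounds, which sum geometrically, give

$$p_s,q_s\in\mathcal G_{2^s},\qquad\|q_{J+1}-Ah_S\|_{L^2}\lesssim\sqrt\eta. \tag{14}$$

At scale $s$, put $K=N/2^s$, and apply Lemma 9 with

$$H=CK^{1/3},\qquad r=K^{-1/24},\qquad t=\sqrt\mu\,K^{-1/24}.$$

Its hypothesis reduces to $K^{-1/12}\ge CK^{-1/4}\log K$, which holds for large $C_2$. Its error is $O(\sqrt\mu\,K^{-1/24})$. Its failure probability is at most $2\exp(-cNK^{-3/4})\le2\exp(-cN^{1/4})$. The lemma is uniform over $\mathcal G_{2^s}$, so it applies to $p_s$ and $q_s$ although they depend on the masks.

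Sum over $s$. The expressions telescope and the errors form a geometric series, so

$$\big|\operatorname{Av}\Phi(q_{J+1},Ax)-\bar\varphi\|q_{J+1}\|_{L^2}^2\big|\lesssim\sqrt\mu\,K_1^{-1/24}=C_2^{-1/24}.$$

By (11) and (14), replacing $q_{J+1}$ with $Ah_S$ costs $O(\sqrt\eta)$. Choosing $\eta$ small and then $C_2$ large proves (13). There are $O(\log N)$ scales, so the total failure probability, including Step 1, is $O(1/N)$. ∎

## References

1. S. Bahmani and J. Romberg. Phase retrieval meets statistical learning theory: a flexible convex relaxation. arXiv:1610.04210.
2. T. Goldstein and C. Studer. PhaseMax: convex phase retrieval via basis pursuit. arXiv:1610.07531.
3. P. Hand and V. Voroninski. An elementary proof of convex phase retrieval in the natural parameter space via the linear program PhaseMax. arXiv:1611.03935.
4. O. Dhifallah, C. Thrampoulidis and Y. M. Lu. Phase retrieval via polytope optimization: geometry, phase transitions, and new algorithms. arXiv:1805.09555.
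5. F. Salehi, E. Abbasi and B. Hassibi. A precise analysis of PhaseMax in phase retrieval. arXiv:1801.06609.
6. E. Candès, X. Li and M. Soltanolkotabi. Phase retrieval from coded diffraction patterns. arXiv:1310.3240.
7. D. Gross, F. Krahmer and R. Kueng. Improved recovery guarantees for phase retrieval from coded diffraction patterns. arXiv:1402.6286.
8. G. Huang and S. Li. PhaseLift for coded diffraction patterns: optimal sampling rate. arXiv:2608.02450.
9. J.-F. Cai, Z. Jin, T. Wu and R. Xia. Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns. arXiv:2609.30825.
10. A. S. Bandeira, Y. Chen and D. G. Mixon. Phase retrieval from power spectra of masked signals. arXiv:1303.4458.
11. K. Jaganathan, Y. Eldar and B. Hassibi. Phase retrieval with masks using convex optimization. *IEEE ISIT*, 2015.
12. F. Krahmer and D. Stöger. Complex phase retrieval from subgaussian measurements. *J. Fourier Anal. Appl.* 26:89, 2020.
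13. Y. Cherapanamjeri and J. Nelson. Uniform approximations for randomized Hadamard transforms with applications. arXiv:2203.01599.
14. M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61, 2008.
15. Y. Chen and E. Candès. Solving random quadratic systems of equations is nearly as easy as solving linear systems. *Comm. Pure Appl. Math.* 70, 2017.
16. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
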